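\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Int}{\operatorname{int}}

\title[Three conjugates for diffeomorphisms of spheres]{The three conjugates theorem for diffeomorphisms of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $a$ and $f$ be non-trivial diffeomorphisms of a sphere of dimension at least two, both isotopic to the identity and not both involutions. We prove that $f$ is a composite of three conjugates of $a$. It follows that every diffeomorphism isotopic to the identity is a composite of three smooth involutions. On the circle we show that this is false.
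\end{abstract}
\maketitle

\section{Introduction}\label{S: intro}

An \emph{involution} in a group is an element whose square is the identity. A composite of two involutions is \emph{reversible}, meaning conjugate to its inverse. Two involutions therefore seldom suffice to express every element of a group, and one asks how many do. Gill, O'Farrell and Short \cite{GOS} identified the composites of two involutions among circle homeomorphisms, and proved that three involutions suffice in the group of orientation preserving circle homeomorphisms. For diffeomorphisms of the line, O'Farrell and Short \cite{OS} showed that four suffice.

Behind this question lies an older one, due to Ulam: given non-trivial maps $a$ and $f$, how many conjugates of $a$ are needed to express $f$? (See \cite{GLA} for its history.) For orientation preserving homeomorphisms of spheres the answer is three, by the \emph{three conjugates theorem} of Anderson \cite{An} and Nunnally \cite{Nu} together with the stable homeomorphism theorem. For diffeomorphisms isotopic to the identity, the simplicity theorems of Mather \cite{Ma} and Thurston \cite{Th} show that finitely many conjugates of $a^{\pm1}$ suffice. Uniform bounds follow from the work of Burago, Ivanov and Polterovich \cite{BIP} and Tsuboi \cite{Ts09}, which writes $f$ as a product of several commutators and spends four conjugates of $a^{\pm1}$ on each. In this paper we obtain the optimal bound for diffeomorphisms of spheres.

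Fix $n\geq2$ and $1\leq r\leq\infty$ with $r\neq n+1$. Let $\Diff(\Sn)$ be the group of $C^r$ diffeomorphisms of the $n$-sphere, and let $G$ be the normal subgroup of those that are isotopic to the identity. \emph{Conjugate} will always mean conjugate by an element of $G$, and $C(a)$ denotes the set of conjugates of a diffeomorphism $a$. Our main theorem is proven in \S\ref{S: main}.

\begin{theorem}\label{T: main}
Let $a_1,\dots,a_m$ be non-trivial elements of $\Diff(\Sn)$, where $m\geq4$. If $m=4$, suppose that they are not all involutions. Then the identity belongs to $C(a_1)\cdots C(a_m)$ if and only if $a_1\cdots a_m$ is isotopic to the identity.
\end{theorem}

Thus there is no dynamical obstruction to solving such an equation. The next two results are deduced in \S\ref{S: consequences}.

\begin{corollary}\label{C: three}
Let $a$ and $f$ be non-trivial elements of $G$, not both involutions. Then $f$ is a composite of three conjugates of $a$. Moreover, $C(a)^4=G$ for every non-trivial $a$ in $G$.
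\end{corollary}

\begin{theorem}\label{T: involutions}
Every element of $G$ is a composite of three involutions in $G$, and some elements are not composites of two.
\end{theorem}

In particular the number three in Corollary~\ref{C: three} cannot be lowered. One might expect Theorem~\ref{T: involutions} to be easiest on the circle, where it would be the smooth form of the theorem of Gill, O'Farrell and Short. In fact the circle is the one sphere on which it fails, as we prove in \S\ref{S: circle}.

\begin{theorem}\label{T: circle}
The real analytic diffeomorphism $f(t)=t+\frac1{20}\sin4\pi t$ of $\mathbb{R}/\mathbb{Z}$ is not a composite of three orientation preserving $C^2$ involutions.
\end{theorem}

We return to $n\geq2$. A \emph{ball} is the image of a $C^r$ embedding of the closed unit $n$-disc in $\Sn$. We call a diffeomorphism $g$ \emph{attracting} if $g(D)\subset\Int D$ for some ball $D$. This is an open condition, and it places no restriction on the dynamics inside $D$. For attracting maps two conjugacy classes are enough. The next theorem and its corollary are proven in \S\ref{S: two}.

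\begin{theorem}\label{T: two}
If $g_1$ and $g_2$ are attracting elements of $G$, then $C(g_1)C(g_2)$ contains every non-trivial element of $G$.
\end{theorem}

\begin{corollary}\label{C: Thompson}
If $\gamma$ is the dilation $x\mapsto x/2$ of $\mathbb{R}^n\cup\{\infty\}$, then $C(\gamma)^2=G$. If $w$ is any non-trivial word in a free group, then every element of $G$ is a composite of two values of $w$.
\end{corollary}

These two statements are the analogues for $G$ of Thompson's conjecture on finite simple groups and of the Waring theorem of Larsen, Shalev and Tiep \cite{LST}. For homeomorphisms of spheres, compare \cite{Ts13,BV}.

We begin as Nunnally does, by conjugating two given maps so that their composite is attracting. The topological argument then uses the fact that all topological dilations are conjugate. This has no smooth counterpart. Even with prescribed germs at the source and the sink there remains a functional modulus, the Mather invariant. We confine the discrepancy to one fundamental domain of an attracting map, exchange it for a copy supported in a ball, and cancel that copy by two commutators, whose letters are spread over six further fundamental domains. Cancelling a Mather invariant by perturbations in successive fundamental domains is a known device; see \cite{BCVW,EM}. The difficulty here is that only conjugations of the given maps are allowed, so every perturbation produces a second one elsewhere.

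We do not settle the case of four involutions excluded from Theorem~\ref{T: main}. That case concerns actions of a virtually abelian group, and our method does not apply to it. The hypothesis $r\neq n+1$ is used only in Lemma~\ref{L: six}.

The paper is organised as follows. Section~\ref{S: balls} collects known facts. Section~\ref{S: attracting} contains the construction common to Theorems~\ref{T: main} and~\ref{T: two}. Sections~\ref{S: main} to~\ref{S: two} contain the proofs of the results above, and \S\ref{S: circle} can be read independently of the rest.

\section{Balls and commutators}\label{S: balls}

The \emph{degree} of an embedding of a ball in $\Sn$ is $1$ if it preserves orientation and $-1$ otherwise. For an open set $N$, let $G(N)$ be the group of diffeomorphisms that are isotopic to the identity by an isotopy with compact support in $N$. For a ball $W$ we write $G(W)$ for $G(\Int W)$. If $u\in G(W)$ and $\varepsilon\colon W\to\Sn$ is an embedding, then $\varepsilon u\varepsilon^{-1}$, extended by the identity, is an element of $G(\varepsilon(W))$. Commutators are defined by $[s,t]=sts^{-1}t^{-1}$.

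The first lemma is the disc theorem of Palais and Cerf \cite{Pa,Ce}.

\begin{lemma}\label{L: disc}
Let $N$ be a connected open subset of $\Sn$. For $i=1,\dots,s$, let $\varepsilon_i$ and $\varepsilon_i'$ be embeddings of a ball $B_i$ in $N$ that have the same degree. Suppose that the images of the $\varepsilon_i$ are pairwise disjoint, and so are those of the $\varepsilon_i'$. Then there is $h$ in $G(N)$ with $h\varepsilon_i=\varepsilon_i'$ for all $i$.
\end{lemma}

The general case follows from the case $s=1$ by induction, because removing a ball does not disconnect $N$. This is where we need $n\geq2$. Two consequences will be used without comment: the closure of the complement of a ball is a ball, and finitely many disjoint balls in $N$ lie in the interior of a single ball in $N$.

\begin{lemma}\label{L: isotopy}
An element of $G$ with support in the interior of a ball $W$ belongs to $G(W)$.
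\end{lemma}
\begin{proof}
Choose a ball $K$ that misses the support and contains $\Sn\setminus\Int W$ in its interior. Restriction to $K$ is a fibration from $G$ to the space of orientation preserving embeddings of $K$ in $\Sn$; see \cite{Ce}. It induces a weak homotopy equivalence from $\mathrm{SO}(n+1)$ to that space, since both are equivalent to the oriented frame bundle of $\Sn$. The fibration is therefore surjective on fundamental groups. Hence its fibre, the group of elements of $G$ that fix $K$ pointwise, is path connected.
\end{proof}

\begin{lemma}\label{L: six}
Given $e$ in $G(W)$, where $W$ is a ball, there are $u_3,\dots,u_8$ in $G(W)$ such that
\begin{equation}\label{E: six}
u_8u_7\cdots u_3=e\qquad\text{and}\qquad u_8^{-1}u_7^{-1}\cdots u_3^{-1}=1.
\end{equation}
\end{lemma}
\begin{proof}
The group $G(W)$ is perfect \cite{Ma,Th}, and each of its elements is a product of two commutators \cite[Theorem 1.18 and Corollary 2.3]{BIP}, \cite{Ts08}. Write $e=[s,t][s',t']$ and put
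\[
(u_8,\dots,u_3)=(s,\ t,\ s^{-1}t^{-1},\ s',\ t',\ s'^{-1}t'^{-1}).\qedhere
\]
\end{proof}

The last lemma is a familiar telescoping identity; compare \cite[\S2.2]{BIP}.

\begin{lemma}\label{L: telescope}
Let $g\in\Diff(\Sn)$, and let $A$ be an open set whose images $g^j(A)$, $j\in\mathbb{Z}$, are pairwise disjoint. If $v_s,v_{s+1},\dots,v_t$ are elements of $G$ with support in $A$, then
\[
g\prod_{j=s}^{t}g^jv_jg^{-j}\quad\text{is conjugate to}\quad g\cdot g^s(v_tv_{t-1}\cdots v_s)g^{-s}.
\]
\end{lemma}
\begin{proof}
The factors in the product commute. Suppose that $t>s$, let $v$ be the factor with $j=t$, and let $w$ be the product of the others. Then $gwv$ is conjugate by $v$ to $vgw=g(g^{-1}vg)w$. This has the original form, with the term $v_t$ deleted and $v_{t-1}$ replaced by $v_tv_{t-1}$. The result follows by induction.
\end{proof}

\section{Attracting maps}\label{S: attracting}

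Let $g$ be attracting, and let $D$ be a ball with $g(D)\subset\Int D$. Let $F$ be the closure of $\Sn\setminus D$. Then $g^{-1}(F)\subset\Int F$, so $g^{-1}$ is attracting too. Define
\[
A=\Sn\setminus\bigl(D\cup g^{-1}(F)\bigr).
\]
This is a connected open set, and it consists of the points outside $D$ that $g$ maps into $\Int D$. Its images $g^j(A)=\Int g^{j-1}(D)\setminus g^j(D)$ are pairwise disjoint, and $g^j(A)\subset\Int g^j(F)$ for all $j$.

Fix a ball $W$ in $A$. We say that a diffeomorphism $b$ is \emph{adapted} if
\begin{enumerate}
\item[(i)] $b(D)\subset\Int F$,
\item[(ii)] $bg^{-1}(F)\subset g(A)$,
\item[(iii)] $b^{-1}g(D)\subset\Int W$,
\item[(iv)] $bg(D)\cap g^{-1}(F)=\emptyset$.
\end{enumerate}

\begin{lemma}\label{L: adapted}
Every non-trivial diffeomorphism has an adapted conjugate. If $b$ is adapted and $h\in G(W)$, then $hbh^{-1}$ is adapted.
\end{lemma}
\begin{proof}
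Let $b\neq1$. There is a small ball that is disjoint from its image under $b$, and also from its image under $b^2$ if $b^2\neq1$. After conjugating $b$ we may assume that this ball is $D$. Then $b(D)$ and $b^{-1}(D)$ lie in $\Int F$.

Choose a ball $B$ in $g(A)$. It is disjoint from $g(D)$. It is also disjoint from $b^2g(D)$, whether or not $b^2=1$. Hence $b^{-1}(B)$ is disjoint from $b^{-1}g(D)$ and from $bg(D)$. By Lemma~\ref{L: disc} there is $h$ in $G(F)$ that maps $b^{-1}(B)$ onto $g^{-1}(F)$ and maps $b^{-1}g(D)$ into $\Int W$. Since $h$ fixes $D$ pointwise, $hb^{\pm1}h^{-1}=hb^{\pm1}$ on $D$. It follows that $hbh^{-1}$ maps $g^{-1}(F)$ onto $B$ and satisfies (i) to (iv).

The second assertion holds because elements of $G(W)$ fix $D$ and $g^{-1}(F)$ pointwise, and preserve $\Int F$ and $\Int W$.
\end{proof}

The next lemma is needed only for Theorem~\ref{T: two}.

\begin{lemma}\label{L: spiral}
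Let $a$ be an attracting element of $G$. There is a ball $F_0$ such that $a^{-1}(F_0)$, $F_0$ and $a(F_0)$ are pairwise disjoint, and such that $\Int F_0$ contains two disjoint balls of the form $V$ and $a^3(V)$.
\end{lemma}
\begin{proof}
Suppose that $a(D')\subset\Int D'$, where $D'$ is a ball. Let $\Omega$ be the union of the images of the closed annulus $D'\setminus\Int a(D')$ under all powers of $a$. This is a connected open set on which $\langle a\rangle$ acts freely and properly. The quotient is a closed manifold $T$, and the covering $\Omega\to T$ determines a surjection $\pi_1(T)\to\mathbb{Z}$.

Some embedded circle in $T$ has image $3$ in $\mathbb{Z}$. For $n\geq3$ this follows from general position. For $n=2$ the manifold $T$ is a torus, because $a$ preserves orientation, and some primitive homology class has image $3$.

The preimage of the circle consists of three disjoint lines, which $a$ permutes cyclically. One of them contains an arc from a point $v$ to $a^3(v)$. This arc has a connected open neighbourhood $N$ such that $a^{-1}(N)$, $N$ and $a(N)$ are pairwise disjoint. Let $V$ be a small ball about $v$, and let $F_0$ be a ball in $N$ whose interior contains $V$ and $a^3(V)$.
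\end{proof}

We now solve the equation $ab=g$ outside $A$.

\begin{lemma}\label{L: approximate}
Suppose that $b$ is adapted, that $a^2\neq1$, and that $ab$ is isotopic to $g$.
\begin{enumerate}
\item[(a)] There is a conjugate $a'$ of $a$ such that $g^{-1}a'b$ belongs to $G$ and has support in $A$.
\item[(b)] Suppose also that $a$, $b$ and $g$ belong to $G$, that $a$ is attracting, and that $\psi\colon g^2(D)\to\Int g^{-2}(F)$ is an embedding of degree $1$. Then $a'$ can be chosen so that, in addition, $a'=b\psi$ on $g^2(D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p=gb^{-1}$, which has the same degree as $a$. By (ii), the balls $p^{-1}(F)$, $F$ and $g(D)$ are pairwise disjoint. Using (i), choose balls $D^+$ and $F^+$, containing $D$ and $F$ in their respective interiors, such that $b(D^+)\subset\Int F$ and the balls $p^{-1}(F^+)$, $F^+$ and $g(D^+)$ are pairwise disjoint. Choose a ball $X$ that is disjoint from $p^{-1}(F^+)$ and $F^+$ and contains $g(D^+)$ in its interior. The map $p$ sends $b(D^+)$ onto $g(D^+)$. By Lemma~\ref{L: disc}, applied in $\Int X$, there is a diffeomorphism $q\colon F^+\to X$ that agrees with $p$ on $b(D^+)$. It too has the same degree as $a$.

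Since $a^2\neq1$, there is a ball $F_0$ such that $a^{-1}(F_0)$, $F_0$ and $a(F_0)$ are pairwise disjoint. Let $\eta\colon F^+\to F_0$ be any diffeomorphism of degree $1$. Lemma~\ref{L: disc} gives $h$ in $G$ such that, on $F^+$,
\[
ha^{-1}\eta=p^{-1},\qquad h\eta=\mathrm{id},\qquad ha\eta=q.
\]
The map $a'=hah^{-1}$ therefore satisfies
\begin{equation}\label{E: aprime}
a'^{-1}=p^{-1}\quad\text{and}\quad a'=q\qquad\text{on }F^+.
\end{equation}
Thus $a'=gb^{-1}$ on $bg^{-1}(F^+)\cup b(D^+)$. Equivalently, $a'b=g$ on $g^{-1}(F^+)\cup D^+$, which is a neighbourhood of $\Sn\setminus A$. Since $a'b$ is isotopic to $g$, this proves (a).

For (b) we choose $F_0$ and $\eta$ more carefully. Let $E=bg(D)$, so that $p(E)=g^2(D)$, and define $\chi=g\psi p$ on $E$. Then $\chi(E)\subset g^{-1}(F)$. By (i) and (iv), $E$ and $\chi(E)$ are disjoint balls in $\Int F$.

Take $F_0$ and $V$ from Lemma~\ref{L: spiral}, and a diffeomorphism $\eta_0\colon E\to V$ of degree $1$. By Lemma~\ref{L: disc}, applied in $\Int F_0$, we can choose $\eta$ so that $\eta=\eta_0$ and $\eta\chi=a^3\eta_0$ on $E$. Then, on $E$,
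\[
a'^3=ha^3\eta=h\eta\chi=\chi.
\]
By \eqref{E: aprime} we have $a'=p$ on $E$, and so
\[
a'p=a'^2=a'^{-1}\chi=p^{-1}g\psi p=b\psi p
\]
on $E$. Hence $a'=b\psi$ on $g^2(D)$.
\end{proof}

Suppose now that $b$ is adapted and that $a$ has been replaced by $a'$. We introduce notation for \S\ref{S: main} and \S\ref{S: two}. Let
\begin{equation}\label{E: notation}
k=g^{-1}ab,\qquad x_0=g^2k^{-1}g^{-2},\qquad e=b^{-1}x_0b.
\end{equation}
All three maps belong to $G$. The support of $x_0$ lies in $g^2(A)\subset g(D)$, so the support of $e$ lies in $\Int W$, by (iii). Lemma~\ref{L: isotopy} shows that $e\in G(W)$. We can therefore choose $u_3,\dots,u_8$ in $G(W)$ satisfying \eqref{E: six}. Finally, for every $h$ in $G$,
\begin{equation}\label{E: move}
a\cdot hbh^{-1}=g\,k\,(b^{-1}hb)\,h^{-1}.
\end{equation}

\section{Proof of Theorem~\ref{T: main}}\label{S: main}

We first show that any two non-trivial classes contain maps with an attracting composite, and with some room left over.

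\begin{lemma}\label{L: pingpong}
Let $c$ and $d$ be non-trivial diffeomorphisms. After replacing $c$ by a conjugate, there are balls $D$ and $U$ such that $g=cd$ maps $D$ into $\Int D$, and such that $U$ and $d^{-1}(U)$ are disjoint subsets of the associated set $A$.
\end{lemma}
\begin{proof}
The set of points moved by $d$ is open and non-empty. We can therefore choose a small ball $U$ disjoint from $d^{-1}(U)$, and a small ball $D$ disjoint from $U$, $d(U)$, $d^{-1}(U)$ and $d(D)$. These last four balls lie in the closure $F$ of $\Sn\setminus D$.

Some ball is disjoint from its image under $c$, and after conjugating $c$ we may assume that this ball is $F$. Then $c(F)\subset\Int D$. Hence $g=cd$ maps each of $D$, $U$ and $d^{-1}(U)$ into $\Int D$. Since $U$ and $d^{-1}(U)$ miss $D$, they lie in $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: main}]
Conjugate maps are isotopic, so the stated condition is necessary. Suppose that it holds.

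If $m\geq5$ then, by Lemma~\ref{L: pingpong}, the set $C(a_1)C(a_2)$ contains an attracting map. That map has infinite order and is isotopic to $a_1a_2$, and we can use it in place of the pair $a_1,a_2$. By induction we may assume that $m=4$. After a cyclic permutation we may also assume that $a_1^2\neq1$. Put $a=a_1$, $b=a_2$, $c=a_4^{-1}$ and $d=a_3^{-1}$. Then $ab$ is isotopic to $cd$, and we must show that $C(a)C(b)$ meets $C(c)C(d)$. Both sets are invariant under conjugation.

We position the four maps in turn. Take $c$, $g=cd$, $D$ and $U$ as in Lemma~\ref{L: pingpong}. Choose a ball $W$ in $A$ whose interior contains $U$ and $d^{-1}(U)$. Choose an embedding $\theta\colon W\to A\setminus W$ with the same degree as $d$.

Next replace $b$ by an adapted conjugate. By (iii), the twelve embeddings
\[
b^{-1}g^j\quad\text{and}\quad b^{-1}g^j\theta,\qquad 3\leq j\leq8,
\]
map $W$ into $\Int W$, and their images are pairwise disjoint. Choose embeddings $\varepsilon_j\colon W\to\Int U$, for $3\leq j\leq8$, with pairwise disjoint images, such that $\varepsilon_j$ has the same degree as $b^{-1}g^j$. The twelve embeddings $\varepsilon_j$ and $d^{-1}\varepsilon_j$ also have pairwise disjoint images in $\Int W$, and $d^{-1}\varepsilon_j$ has the same degree as $b^{-1}g^j\theta$. For $h$ in $G(W)$, the inverse of $hbh^{-1}$ agrees with $hb^{-1}$ on $D$. By Lemmas~\ref{L: disc} and~\ref{L: adapted} we may therefore assume that $b$ is adapted and that
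\begin{equation}\label{E: pairing}
b^{-1}g^j=\varepsilon_j\quad\text{and}\quad b^{-1}g^j\theta=d^{-1}\varepsilon_j\qquad\text{on }W,\quad 3\leq j\leq8.
\end{equation}

Last, replace $a$ by the conjugate supplied by Lemma~\ref{L: approximate}(a). Let $k$, $x_0$, $e$ and $u_3,\dots,u_8$ be as at the end of \S\ref{S: attracting}. Define
\[
w_j=u_j\cdot\theta u_j^{-1}\theta^{-1},\qquad x_1=\prod_{j=3}^8g^jw_jg^{-j},\qquad x=x_0x_1.
\]
Each $w_j$ belongs to $G$ and has support in $A$. Since $W$ and $\theta(W)$ are disjoint, \eqref{E: six} gives
\[
w_8w_7\cdots w_3=(u_8\cdots u_3)\cdot\theta(u_8^{-1}\cdots u_3^{-1})\theta^{-1}=e.
\]
The support of $x$ lies in $g(D)$, so the support of $b^{-1}xb$ lies in $A$, by (iii). Equation \eqref{E: move} with $h=x^{-1}$ reads
\[
a\cdot x^{-1}bx=g\cdot(k\,b^{-1}x^{-1}b)\cdot(g^2k^{-1}g^{-2})\cdot\prod_{j=3}^8g^jw_jg^{-j}.
\]
The maps $x_0$ and $x_1$ commute. By Lemma~\ref{L: telescope}, the right-hand side is conjugate to
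\[
g\cdot(w_8\cdots w_3)\cdot k^{-1}\cdot(k\,b^{-1}x^{-1}b)
=g\,e\,(b^{-1}x_0^{-1}b)(b^{-1}x_1^{-1}b)
=g\,(b^{-1}x_1^{-1}b).
\]

It remains to absorb the factor $b^{-1}x_1^{-1}b$ into $d$. Let $y=\prod_{j=3}^8\varepsilon_ju_j\varepsilon_j^{-1}$. This is an element of $G(U)$, and its factors have disjoint supports. By \eqref{E: pairing},
\[
b^{-1}x_1b=\prod_{j=3}^8(\varepsilon_ju_j\varepsilon_j^{-1})(d^{-1}\varepsilon_ju_j^{-1}\varepsilon_j^{-1}d)=y\cdot d^{-1}y^{-1}d.
\]
Consequently
\[
g\,(b^{-1}x_1^{-1}b)=cd\cdot d^{-1}yd\cdot y^{-1}=c\cdot ydy^{-1}.
\]
Thus the element $a\cdot x^{-1}bx$ of $C(a)C(b)$ is conjugate to an element of $C(c)C(d)$.
\end{proof}

\section{Proofs of Corollary~\ref{C: three} and Theorem~\ref{T: involutions}}\label{S: consequences}

\begin{proof}[Proof of Corollary~\ref{C: three}]
Theorem~\ref{T: main}, applied to $a,a,a,f^{-1}$, shows that $C(a)^3$ contains a conjugate of $f$. Hence it contains $f$.

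For the second assertion, let $f$ be any non-trivial element of $G$. The theorem applied to $a,a,a,a,f^{-1}$ shows that $f\in C(a)^4$. The identity belongs to $C(a)^4$ by the theorem if $a$ is not an involution, and because $a^4=1$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: involutions}]
If $f$ is an involution then $f=f^3$. Otherwise apply Corollary~\ref{C: three}, with $a$ a rotation of order two.

For the second assertion, take a Morse function on $\Sn$ with one local minimum and two local maxima. The time-one map of its gradient flow belongs to $G$, and it has two sinks and one source. It is therefore not reversible, and so it is not a composite of two involutions.
\end{proof}

When $n$ is odd, the exponent in the equation $C(a)^4=G$ is also optimal. Indeed, if three conjugates of the antipodal map had trivial composite, they would generate a free action of $(\mathbb{Z}/2\mathbb{Z})^2$ on $\Sn$, which is impossible by Smith's theorem. We also note that Theorem~\ref{T: main}, with $m=5$, expresses each non-trivial element of $G$ as a composite of four conjugates of a linear reflection, whatever the dimension.

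\section{Proof of Theorem~\ref{T: circle}}\label{S: circle}

Let $T(t)=t+1$. Suppose that $\alpha_1,\beta_1,\alpha_2,\beta_2$ are lifts to $\mathbb{R}$ of orientation preserving circle homeomorphisms, and that
\[
[\alpha_1,\beta_1][\alpha_2,\beta_2]=T^{\ell}.
\]
The four circle maps then define an action of the fundamental group of the closed orientable surface of genus two. Up to sign, $\ell$ is the Euler number of this action. We use two known facts.
\begin{enumerate}
\item[(1)] The Milnor--Wood inequality states that $|\ell|\leq2$; see \cite{Gh01}.
\item[(2)] If $|\ell|=2$ and the maps are $C^2$ diffeomorphisms, then the action is topologically conjugate to an action by M\"obius transformations. This combines Matsumoto's semi-conjugacy theorem \cite{Mat} with Ghys's theorem that such an action has no exceptional minimal set \cite{Gh87}; see also \cite{Gh93}.
\end{enumerate}
We shall double a hypothetical factorisation of $f$, using a reflection that commutes with $f$, to obtain an action of this kind.

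\begin{proof}[Proof of Theorem~\ref{T: circle}]
The map $f$ has exactly four fixed points, which are alternately sources and sinks. It moves points monotonically along the four arcs between them. Hence $f^2$ also has exactly four fixed points, and $f$ is not an involution.

Suppose first that $f$ is a composite of two non-trivial orientation preserving involutions. Either of them conjugates $f$ to $f^{-1}$, and so interchanges the sinks with the sources. However, a non-trivial orientation preserving involution has no fixed points. It must therefore advance each of the four points by two places, which takes sinks to sinks. This is a contradiction.

Suppose now that $f=\sigma_1\sigma_2\sigma_3$, where the $\sigma_i$ are non-trivial orientation preserving $C^2$ involutions. Each $\sigma_i$ has a lift $s_i$ with $t<s_i(t)<t+1$, and this lift satisfies $s_i^2=T$. Let $\tilde f(t)=t+\frac1{20}\sin4\pi t$ on $\mathbb{R}$. Then $s_1s_2s_3=\tilde fT^j$ for some integer $j$. Put $\alpha=s_1s_2$ and $\beta=s_3s_2$. Since $s_i^{-1}=s_iT^{-1}$ and $T$ commutes with all lifts,
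\[
[\alpha,\beta]=s_1s_2s_3s_1^{-1}s_2^{-1}s_3^{-1}=(s_1s_2s_3)^2T^{-3}=\tilde f^{\,2}T^{2j-3}.
\]

The reflection $R(t)=-t$ commutes with $\tilde f$ and conjugates $T$ to $T^{-1}$. Therefore $\alpha'=R\alpha R$ and $\beta'=R\beta R$ are lifts of orientation preserving $C^2$ diffeomorphisms, and $[\alpha',\beta']=\tilde f^{\,2}T^{-(2j-3)}$. It follows that
\[
[\alpha,\beta][\beta',\alpha']=T^{2(2j-3)}.
\]
The integer $2j-3$ is odd, so (1) forces the exponent to be $\pm2$. By (2), the action is topologically conjugate to an action by M\"obius transformations. But the element $[\alpha,\beta]$ acts on the circle as $f^2$, and no M\"obius transformation has exactly four fixed points.
\end{proof}

\section{Proofs of Theorem~\ref{T: two} and Corollary~\ref{C: Thompson}}\label{S: two}

In \S\ref{S: main} the last unwanted factor was absorbed by the fourth conjugacy class. With only three classes, we cancel it against a second perturbation, made on the repelling side of $g$.

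\begin{proof}[Proof of Theorem~\ref{T: two}]
Let $f$ be a non-trivial element of $G$. Put $a=g_1^{-1}$, $b=f$ and $g=g_2$. Both $a$ and $g$ are attracting, and it suffices to prove that $C(a)C(b)$ contains a conjugate of $g$.

Take $D$, $F$, $A$ and $W$ as in \S\ref{S: attracting}, and replace $b$ by an adapted conjugate. For $3\leq j\leq8$, the balls $g^j(W)$ lie in $\Int g^2(D)$ and the balls $g^{j-11}(W)$ lie in $\Int g^{-2}(F)$. By Lemma~\ref{L: disc} there is an embedding $\psi\colon g^2(D)\to\Int g^{-2}(F)$ of degree $1$ that agrees with $g^{-11}$ on each of the six balls $g^j(W)$. Replace $a$ by the conjugate supplied by Lemma~\ref{L: approximate}(b), so that $a=b\psi$ on $g^2(D)$. Let $k$, $x_0$, $e$ and $u_3,\dots,u_8$ be as at the end of \S\ref{S: attracting}. Define
\[
x_1=\prod_{j=3}^8g^ju_jg^{-j},\qquad x=x_0x_1,\qquad z=ax_1^{-1}a^{-1}.
\]
The support of $x$ lies in $g(D)$. The support of $z$ lies in $b\psi(g^2(D))$, and hence in $g(A)$, by (ii). Moreover,
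\[
b^{-1}zb=\psi x_1^{-1}\psi^{-1}=\prod_{j=3}^8g^{j-11}u_j^{-1}g^{11-j}.
\]
Equation \eqref{E: move} with $h=x^{-1}z$ gives
\[
a\cdot hbh^{-1}=g\cdot(k\,b^{-1}x^{-1}b)\cdot(b^{-1}zb)\cdot z^{-1}\cdot x_0\cdot x_1.
\]
This has the form $g\prod_{j=-8}^8g^jv_jg^{-j}$ of Lemma~\ref{L: telescope}, where
\begin{align*}
v_{j-11}&=u_j^{-1}\quad\text{and}\quad v_j=u_j\qquad(3\leq j\leq8),\\
v_{-2}&=v_{-1}=1,\\
v_0&=k\,b^{-1}x^{-1}b,\\
v_1&=g^{-1}z^{-1}g=k\,b^{-1}x_1b\,k^{-1},\\
v_2&=k^{-1}.
\end{align*}
In the formula for $v_1$ we have used $g^{-1}a=kb^{-1}$. By \eqref{E: six} and \eqref{E: notation},
\begin{align*}
v_8v_7\cdots v_{-8}&=e\cdot k^{-1}\cdot(k\,b^{-1}x_1b\,k^{-1})\cdot(k\,b^{-1}x^{-1}b)\cdot(u_8^{-1}\cdots u_3^{-1})\\
&=e\cdot b^{-1}x_0^{-1}b=1.
\end{align*}
Hence $a\cdot hbh^{-1}$ is conjugate to $g$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C: Thompson}]
The dilation $\gamma$ is attracting, so $C(\gamma)^2$ contains every non-trivial element of $G$. It also contains the identity, because $\gamma$ is conjugate to $\gamma^{-1}$ by a rotation of $\Sn$ that interchanges $0$ and $\infty$.

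The group $G$ contains Schottky groups of M\"obius transformations of every finite rank. Such a group is free, and its non-trivial elements are loxodromic, hence attracting. Therefore $w$ has an attracting value $g$. The set of values of $w$ is invariant under conjugation and contains the identity. The result now follows from Theorem~\ref{T: two} with $g_1=g_2=g$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} R.~D. Anderson, \emph{The three conjugates theorem}, Report ZW 1963-015, Mathematisch Centrum, Amsterdam, 1963.

\bibitem{BV} M.~Bhat and N.~G. Vlamis, \emph{Orientation-preserving homeomorphisms of Euclidean space are commutators}, arXiv:2311.00229.

\bibitem{BCVW} C.~Bonatti, S.~Crovisier, G.~Vago and A.~Wilkinson, \emph{Local density of diffeomorphisms with large centralizers}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{41} (2008), 925--954.

\bibitem{BIP} D.~Burago, S.~Ivanov and L.~Polterovich, \emph{Conjugation-invariant norms on groups of geometric origin}, Adv. Stud. Pure Math. \textbf{52} (2008), 221--250.

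\bibitem{Ce} J.~Cerf, \emph{Topologie de certains espaces de plongements}, Bull. Soc. Math. France \textbf{89} (1961), 227--380.

\bibitem{EM} H.~Eynard-Bontemps and E.~Militon, \emph{Almost reducibility, distortion and local perfection for diffeomorphisms of one-manifolds}, arXiv:2507.13770.

\bibitem{Gh87} \'E.~Ghys, \emph{Classe d'Euler et minimal exceptionnel}, Topology \textbf{26} (1987), 93--105.

\bibitem{Gh93} \'E.~Ghys, \emph{Rigidit\'e diff\'erentiable des groupes fuchsiens}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{78} (1993), 163--185.

\bibitem{Gh01} \'E.~Ghys, \emph{Groups acting on the circle}, Enseign. Math. (2) \textbf{47} (2001), 329--407.

\bibitem{GOS} N.~Gill, A.~G. O'Farrell and I.~Short, \emph{Reversibility in the group of homeomorphisms of the circle}, arXiv:0710.3997.

\bibitem{GLA} N.~Guelman, I.~Liousse and P.~Arnoux, \emph{Uniform simplicity for subgroups of piecewise continuous bijections of the unit interval}, arXiv:2109.05706.

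\bibitem{LST} M.~Larsen, A.~Shalev and P.~H. Tiep, \emph{The Waring problem for finite simple groups}, Ann. of Math. (2) \textbf{174} (2011), 1885--1950.

\bibitem{Ma} J.~N. Mather, \emph{Commutators of diffeomorphisms I, II}, Comment. Math. Helv. \textbf{49} (1974), 512--528, and \textbf{50} (1975), 33--40.

\bibitem{Mat} S.~Matsumoto, \emph{Some remarks on foliated $S^1$ bundles}, Invent. Math. \textbf{90} (1987), 343--358.

\bibitem{Nu} E.~Nunnally, \emph{Dilations on invertible spaces}, Trans. Amer. Math. Soc. \textbf{123} (1966), 437--448.

\bibitem{OS} A.~G. O'Farrell and I.~Short, \emph{Reversibility in the diffeomorphism group of the real line}, arXiv:0811.3597.

\bibitem{Pa} R.~S. Palais, \emph{Extending diffeomorphisms}, Proc. Amer. Math. Soc. \textbf{11} (1960), 274--277.

\bibitem{Th} W.~Thurston, \emph{Foliations and groups of diffeomorphisms}, Bull. Amer. Math. Soc. \textbf{80} (1974), 304--307.

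\bibitem{Ts08} T.~Tsuboi, \emph{On the uniform perfectness of diffeomorphism groups}, Adv. Stud. Pure Math. \textbf{52} (2008), 505--524.

\bibitem{Ts09} T.~Tsuboi, \emph{On the uniform simplicity of diffeomorphism groups}, in: Differential Geometry, World Scientific, 2009, 43--55.

\bibitem{Ts13} T.~Tsuboi, \emph{Homeomorphism groups of commutator width one}, Proc. Amer. Math. Soc. \textbf{141} (2013), 1839--1847.

\end{thebibliography}

\end{document}
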